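\documentclass[12pt]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\makeatletter
\def\ps@pprintTitle{%
   \let\@oddhead\@empty
   \let\@evenhead\@empty
   \def\@oddfoot{\reset@font\hfil\thepage\hfil}
   \let\@evenfoot\@oddfoot
}
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\AME}{{\mathrm{AME}}}
\newcommand{\N}{{\mathrm{N}}}
\newcommand{\Nrd}{{\mathrm{Nrd}}}
\newcommand{\Trd}{{\mathrm{Trd}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\Mat}{{\mathrm{M}_2(\gf(q))}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\cP}{{\mathcal{P}}}

\begin{document}

\begin{frontmatter}

\title{The Projective Line $\PG(1,q)$ and Absolutely Maximally Entangled States
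of up to $2q+1$ Parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is a long-standing problem to decide for which $n$ and $q$ there is an absolutely
maximally entangled state $\AME(n,q)$ of $n$ parties of dimension $q$.
For a prime power $q$, Reed-Solomon codes give all $n\le q+1$, and Hontarenko and
\.{Z}yczkowski recently obtained $n=2q-1$ and $n=2q$ for odd $q$.
Our first aim is to cover all even $n\le 2q-2$ in every characteristic.
We construct Hermitian self-dual MDS codes over $\gf(q^2)$ of all these lengths.
More generally, we show that quantum MDS codes exist for all parameters with length
at most $2q$, with two possible exceptions when $q$ is even.
Our second aim is to pass the length $2q$. From a quaternion algebra over $\gf(q)(T)$
we construct a stabilizer state $\AME(n,q)$ for every odd $n\le 2q+1$ and every prime
power $q$. Together, these results settle the existence problem in the range
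$n\le 2q+1$, apart from $n=2q$ with $q\ge 4$ even.
The exception cannot be dropped for $q=2$, and the bound $2q+1$ cannot be raised
for $q=3$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A state of $n$ parties of local dimension $D$ is a unit vector in
$(\mathbb{C}^D)^{\otimes n}$. It is \emph{$k$-uniform} if its reduction to any $k$
parties is maximally mixed, and \emph{absolutely maximally entangled}, or an
$\AME(n,D)$ state, if it is $\lfloor n/2\rfloor$-uniform.
A pure quantum code $[[n,\kappa,d]]_D$ is a subspace of $(\mathbb{C}^D)^{\otimes n}$ of
dimension $D^{\kappa}$ in which every state is $(d-1)$-uniform. Its parameters satisfy
the quantum Singleton bound
\[ \kappa\le n-2(d-1), \]
and the code is a \emph{quantum MDS code} when equality holds. Thus an $\AME(2k,D)$ state
spans a quantum MDS code $[[2k,0,k+1]]_D$. We refer to \cite{HG20} for these notions.

The existence problem for AME states asks for which pairs $(n,D)$ an $\AME(n,D)$ state
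exists. Scott \cite{Scott} proved that $n\le 2(D^2-1)$ is necessary for even $n$, and
$n\le 2D(D+1)-1$ for odd $n$. The answer is known for $n\le 7$; see \cite{SZZL}.
Existence is not monotone in $n$. For instance, there is an $\AME(6,2)$ state but no
$\AME(4,2)$ state \cite{HS00}, and there is an $\AME(10,3)$ state but no $\AME(8,3)$
state \cite{HESG}. A construction for one length therefore does not dispose of the
smaller lengths.

Let $D=q$ be a prime power. Reed-Solomon codes yield $\AME(n,q)$ states for all
$n\le q+1$ \cite{GBR04,HC13}. A theorem of Ball and Vilar \cite{BV22} implies that
Hermitian self-dual generalized Reed-Solomon codes over $\gf(q^2)$ cannot be longer than
$q+1$. Individual states beyond this length include $\AME(10,4)$, $\AME(14,7)$ and
$\AME(14,8)$ (see \cite{GR15}), $\AME(19,17)$ and $\AME(21,19)$ \cite{RTGA}, and five
cases found by Bevins and Bidav \cite{BB26}. The strongest general result known to us is
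due to Hontarenko and \.{Z}yczkowski \cite{HZ26}. For every odd $q$ they construct a
Hermitian self-dual $[2q,q,q+1]_{q^2}$ code, and hence $\AME(2q,q)$ and $\AME(2q-1,q)$
states. Three questions remain. Do the lengths between $q+1$ and $2q-1$ all occur?
Is there a comparable result for $q=2^m$, where each party is a register of qubits?
Is there an infinite family with $n>2q$?

Our first aim is to answer the first two questions for even $n$.
In Section \ref{sec:even} we construct a Hermitian self-dual MDS code over $\gf(q^2)$ of
every even length $n\le 2q-2$, for every prime power $q$ (Theorem \ref{thm:short}).
The same method gives a quantum MDS code $[[n,n-2k,k+1]]_q$ whenever $2\le 2k\le n\le 2q$,
unless $q$ is even and $(n,k)$ is $(2q,q)$ or $(2q-1,q-1)$ (Theorem \ref{thm:qmds}).
For odd $q$, the pair $(n,k)=(2q,q)$ is the result of \cite{HZ26}, and we claim no novelty
for it or for the pairs that follow from it by shortening.

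Our second aim is to treat odd $n$ and to answer the third question.
In Section \ref{sec:odd} we construct a symplectic self-dual code of length $2k+1$ and
minimum weight at least $k+1$, for every $k\le q$ and every prime power $q$
(Theorem \ref{thm:odd}). The outcome, stated in Theorem \ref{thm:main}, is that
\[ \text{an } \AME(n,q) \text{ state exists for } 2\le n\le 2q+1,
\text{ provided that } n\ne 2q \text{ or } q \text{ is odd}. \]
The states $\AME(15,7)$, $\AME(17,8)$ and $\AME(19,9)$ are among the small cases not
covered by the constructions above. We obtain nothing for $n\ge 2q+2$, or for $n=2q$ with
$q$ even.

A related idea appears in the work of Ding, Tang and Tonchev \cite{DTT} on codes
supporting $3$-designs. They replace the projective line by the circle $x^{q+1}=1$ in
$\gf(q^2)$. There the elements of $\PGL_2$ become fractional maps with conjugate
coefficients, and the zeros of a sparse polynomial in $x$ and $x^q$ are counted by an
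auxiliary polynomial of small degree. We use a similar model on all the circles $x^{q+1}=\rho$
at once, and treat $\rho$ as a variable. A codeword then gives a $2\times 2$ matrix for
each $\rho$, and the determinant of this matrix is the auxiliary polynomial. Each circle
carries two coordinates, which accounts for the factor $2$ in the length.

Several other ingredients are known. The classical codes in Section \ref{sec:even} are
skew, or linearized, Reed-Solomon codes \cite{BU14,MP18} and their doubly extended
versions \cite{MP23}, so their MDS property is not new. Duals of linearized Reed-Solomon
codes are described in \cite{CD23}. Codes from division algebras appear in \cite{MS98},
and zeros are counted with reduced norms in \cite{BC24}. The algebra of
Section \ref{sec:odd} was suggested by the noncommutative curves of genus zero in
\cite{Kussin}. Our contribution is the choice of coordinates that makes the codes
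self-orthogonal, and the codes of odd length.

\section{Preliminaries}

Throughout, $q$ is a prime power. For $x\in\gf(q^2)$ we put $\bar x=x^q$ and
$\N(x)=x\bar x$. The norm $\N$ maps $\gf(q^2)^*$ onto $\gf(q)^*$. For
$A\in\gf(q^2)[T]$, the polynomial $\bar A$ is obtained by conjugating the coefficients.
The zero polynomial has degree $-\infty$.

\subsection{Self-orthogonal codes and stabilizer codes}

Let $V=\gf(q)^2$, with the alternating form $[u,v]=u_1v_2-u_2v_1$. A \emph{symplectic code}
of length $n$ is a $\gf(q)$-subspace $\C$ of $V^n$. The weight of
$\mathbf{c}=(c_1,\dots,c_n)\in V^n$ is the number of nonzero $c_s\in V$. The code is
\emph{self-orthogonal} if $\sum_s [c_s,c_s']=0$ for all $\mathbf{c},\mathbf{c}'\in\C$, and
\emph{self-dual} if moreover $\dim\C=n$. A linear code over $\gf(q^2)$ is
\emph{Hermitian self-orthogonal} if $\sum_s c_s\overline{c_s'}=0$ for all codewords
$\mathbf{c},\mathbf{c}'$, and \emph{Hermitian self-dual} if moreover its dimension is half
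its length.

We need the following standard facts; see \cite{AK01},
\cite[Theorem 13 and Corollary 19]{KKKS} and \cite{Scott}.

\begin{theorem}\label{thm:stab}
\begin{enumerate}
\item[(I)] If there is a self-dual symplectic code in $V^n$ with minimum weight at least
$k+1$, then there is a $k$-uniform stabilizer state in $(\mathbb{C}^q)^{\otimes n}$.
\item[(II)] If there is a Hermitian self-orthogonal $[n,k,n-k+1]_{q^2}$ code, then there is
a pure stabilizer code $[[n,n-2k,k+1]]_q$.
\end{enumerate}
\end{theorem}

In both settings it is enough to prove orthogonality with \emph{multipliers}
$\lambda_s\in\gf(q)^*$, that is, for the form $\sum_s\lambda_s[c_s,c_s']$ or
$\sum_s\lambda_s c_s\overline{c_s'}$. In the first case, multiply the first entry of $c_s$
by $\lambda_s$. In the second case, multiply $c_s$ by an element of norm $\lambda_s$.
Neither operation changes dimensions or weights.

\subsection{Quaternion algebras}\label{sec:quat}

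Let $F$ be a field, and let $t,s,\pi\in F$ with $t^2-4s\ne0$ and $\pi\ne0$. The
$F$-algebra generated by $a$ and $w$ subject to
\begin{equation}\label{eq:quat}
a^2=ta-s,\qquad w^2=\pi,\qquad wa=(t-a)w
\end{equation}
is a \emph{quaternion algebra}. The following facts hold in every characteristic
\cite{Voight}. The algebra is simple and has the basis $1,a,w,aw$. It has an $F$-linear
anti-automorphism $f\mapsto f^*$ with $a^*=t-a$ and $w^*=-w$. The reduced trace
$\Trd(f)=f+f^*$ and the reduced norm $\Nrd(f)=ff^*=f^*f$ lie in $F$, and $\Nrd$ is
multiplicative. For $x,y\in F[a]$ one has
\begin{equation}\label{eq:trdnrd}
\Trd(x+yw)=\Trd(x),\qquad \Nrd(x+yw)=\Nrd(x)-\pi\,\Nrd(y).
\end{equation}
If $F=\gf(q)$, the algebra is isomorphic to the matrix algebra $\Mat$, and $f^*$, $\Trd$
and $\Nrd$ correspond to the adjugate, the trace and the determinant.

\subsection{Two summation formulas}

Let $\Omega\subseteq\gf(q)$ with $|\Omega|=m\ge1$. For $\rho\in\Omega$ put
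$\theta_\rho=\prod_{\rho'\in\Omega\setminus\{\rho\}}(\rho-\rho')^{-1}\in\gf(q)^*$.
Write $H_s$ for the coefficient of $T^s$ in $H\in\gf(q^2)[T]$. Lagrange interpolation gives
\begin{equation}\label{eq:lagrange}
\sum_{\rho\in\Omega}\theta_\rho H(\rho)=H_{m-1}\qquad\text{if }\deg H\le m-1.
\end{equation}
For $\Omega=\gf(q)$ every $\theta_\rho$ equals $-1$, so that
\begin{equation}\label{eq:fullsum}
\sum_{\rho\in\gf(q)}H(\rho)+H_{q-1}=0\qquad\text{if }\deg H\le q-1.
\end{equation}

\section{Circles in $\gf(q^2)$ as copies of the projective line $\PG(1,q)$}

For $\rho\in\gf(q)^*$ let
\[ U_\rho=\{x\in\gf(q^2):\N(x)=\rho\}, \]
a circle with $q+1$ points. In this section we identify $U_\rho$ with $\PG(1,q)$, and we
show how to split a given form between two points of the line.

\begin{proposition}\label{prop:circle}
Fix $x_0\in U_\rho$. The map $z\mapsto x=x_0z^{q-1}$ induces a bijection from the
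one-dimensional $\gf(q)$-subspaces of $\gf(q^2)$ onto $U_\rho$. For $a,b\in\gf(q^2)$, the
$\gf(q)$-linear map $L(z)=az+bx_0\bar z$ satisfies
\[ L(z)=(a+bx)z\qquad\text{and}\qquad \det L=\N(a)-\rho\,\N(b). \]
In particular, if $a+bx$ vanishes at one point of $U_\rho$, then $\N(a)=\rho\,\N(b)$, and
if it vanishes at two points, then $a=b=0$.
\end{proposition}

\begin{proof}
The homomorphism $z\mapsto z^{q-1}$ has kernel $\gf(q)^*$ and image $U_1$, which gives the
bijection. The first formula holds because $x_0\bar z=xz$. In the coordinates $(z,\bar z)$
the map $L$ has the matrix
$\left[\begin{smallmatrix} a& bx_0\\ \bar b\bar x_0&\bar a\end{smallmatrix}\right]$,
which gives the second formula. The last assertion is immediate.
\end{proof}

An invertible $L$ acts on $U_\rho$ by $x\mapsto(\bar ax+\rho\bar b)/(bx+a)$. For $\rho=1$
and even $q$, these are the transformations of \cite[Section 3]{DTT}.

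The next lemma selects two points of a circle for a Hermitian form.

\begin{lemma}\label{lem:twopoints}
Let $\rho\in\gf(q)^*$, $\mu\in\gf(q)$ and $\nu\in\gf(q^2)$ satisfy $\N(\nu)\ne\rho\mu^2$.
If $q$ is even, assume also that $\nu\ne0$. Then there are distinct $x,y\in U_\rho$ and
$\lambda,\lambda'\in\gf(q)^*$ such that
\[ \lambda+\lambda'=\mu\qquad\text{and}\qquad\lambda x+\lambda'y=\nu. \]
\end{lemma}

\begin{proof}
The polynomial $\bar\nu X^2-2\rho\mu X+\rho\nu$ is nonzero, because $\nu=0$ forces $q$ to
be odd and $\mu\ne0$. Since $|U_\rho|\ge3$, some $x\in U_\rho$ is not a root. Dividing its
value at $x$ by $x$, we find that
\[ \tau=\bar\nu x+\nu\bar x-2\rho\mu \]
is a nonzero element of $\gf(q)$. Put $\lambda=(\N(\nu)-\rho\mu^2)/\tau\ne0$ and
$\lambda'=\mu-\lambda$. Then
\[ \N(\nu-\lambda x)-\rho\lambda'^{\,2}=\N(\nu)-\rho\mu^2-\lambda\tau=0. \]
The hypothesis implies $\nu\ne\mu x$. If $\lambda'$ were zero, the last equation would give
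$\nu=\lambda x=\mu x$. So $\lambda'\ne0$, and $y=(\nu-\lambda x)/\lambda'$ lies in
$U_\rho$. Finally, $y=x$ would again give $\nu=\mu x$.
\end{proof}

For alternating forms it is more convenient to write the line as $\PG(1,q)$ and the maps
as matrices. Here $G^*$ is the adjugate of $G$.

\begin{lemma}\label{lem:twocolumns}
Let $W\in\Mat$ be invertible and not scalar, with $\tr(W)=0$. Then there are a basis $u,v$
of $V$ and $\lambda,\lambda'\in\gf(q)^*$ such that
\[ \tr(G^*FW)=\lambda[Fu,Gu]+\lambda'[Fv,Gv]\qquad\text{for all }F,G\in\Mat. \]
\end{lemma}

\begin{proof}
Let $J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, so that
$[x,y]=x^{\top}Jy$ and $G^{\top}J=JG^*$. For every $u\in V$,
\begin{equation}\label{eq:column}
[Fu,Gu]=-u^{\top}G^{\top}JFu=-u^{\top}JG^*Fu=-\tr(G^*Fuu^{\top}J).
\end{equation}
Write $W=\left[\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right]$. The matrix
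$WJ=\left[\begin{smallmatrix}-b&a\\a&c\end{smallmatrix}\right]$ is symmetric and
invertible. It is not alternating, since $b=c=2a=0$ would make $W$ scalar. Its bilinear
form thus has a non-isotropic vector, and hence an orthogonal basis. This means that
$WJ=\lambda uu^{\top}+\lambda'vv^{\top}$ for a basis $u,v$ and nonzero
$\lambda,\lambda'$. Then $W=-(\lambda uu^{\top}+\lambda'vv^{\top})J$, and
(\ref{eq:column}) gives the assertion.
\end{proof}

\section{Hermitian self-orthogonal MDS codes of length at most $2q$}\label{sec:even}

In this section the coefficients $a$ and $b$ of Proposition \ref{prop:circle} become
polynomials in $\rho$. For $k\ge1$ define
\[ \cP_k=\{(A,B)\in\gf(q^2)[T]^2:\ 2\deg A\le k-1,\ \ 2\deg B+1\le k-1\}. \]
This space has dimension $k$ over $\gf(q^2)$. For $f=(A,B)\in\cP_k$ and $x\in\gf(q^2)$ put
\[ f(x)=A(\N(x))+xB(\N(x)). \]
Put $f(\infty)=A_{(k-1)/2}$ if $k$ is odd, and $f(\infty)=B_{(k-2)/2}$ if $k$ is even.
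Call a set $Z\subseteq\gf(q^2)\cup\{\infty\}$ \emph{admissible} if it meets every circle
$U_\rho$ in at most two points, and let
\[ \C_k(Z)=\{(f(x))_{x\in Z}:f\in\cP_k\}. \]

The following lemma is the known MDS property \cite{BU14,MP18,MP23}. We include the proof,
since it is the model for Section \ref{sec:odd}.

\begin{lemma}\label{lem:mds}
If $Z$ is admissible and $|Z|=n\ge k$, then $\C_k(Z)$ has parameters $[n,k,n-k+1]_{q^2}$.
\end{lemma}

\begin{proof}
Let $f=(A,B)\in\cP_k$ be nonzero, and put $R=A\bar A-TB\bar B$. The degrees of the two
terms have different parities. Hence $R\ne0$ and
\[ \deg R=\max\{2\deg A,\ 2\deg B+1\}\le k-1. \]
If $f(\infty)=0$, then $\deg R\le k-2$. If $f(0)=0$, then $R(0)=0$.
By Proposition \ref{prop:circle}, one zero of $f$ on $U_\rho$ gives $R(\rho)=0$. Two zeros
give $A(\rho)=B(\rho)=0$, and then $(T-\rho)^2$ divides $R$ because $\rho\in\gf(q)$.
So $f$ has at most $k-1$ zeros in $Z$. The dimension is therefore $k$, and the Singleton
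bound fixes the minimum distance.
\end{proof}

We next record the Hermitian products of two codewords, coordinate by coordinate.

\begin{lemma}\label{lem:products}
Let $f,g\in\cP_k$. There are $S,P,Q\in\gf(q^2)[T]$ with $\deg S\le k-1$ and
$\deg P,\deg Q\le k-2$ such that
\[ f(0)\overline{g(0)}=S(0),\qquad f(\infty)\overline{g(\infty)}=S_{k-1}, \]
and such that, for all $\rho,\mu,\nu,x,y,\lambda,\lambda'$ as in
Lemma \ref{lem:twopoints},
\begin{equation}\label{eq:pair}
\lambda f(x)\overline{g(x)}+\lambda'f(y)\overline{g(y)}
=\mu S(\rho)+\nu P(\rho)+\bar\nu Q(\rho).
\end{equation}
\end{lemma}

\begin{proof}
For $f=(A,B)$ and $g=(A',B')$, take
\[ S=A\overline{A'}+TB\overline{B'},\qquad P=B\overline{A'},\qquad Q=A\overline{B'}. \]
The degree bounds and the values at $0$ and $\infty$ follow from the definitions, as
$\lfloor(k-1)/2\rfloor+\lfloor(k-2)/2\rfloor=k-2$. For every $x\in U_\rho$ we have
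$f(x)\overline{g(x)}=S(\rho)+xP(\rho)+\bar xQ(\rho)$, which gives (\ref{eq:pair}).
\end{proof}

We can now prove the two results of this section. The first one uses $\mu=0$, a choice that
is available in every characteristic.

\begin{theorem}\label{thm:short}
Let $q$ be a prime power and $1\le k\le m\le q-1$. Then there is a Hermitian
self-orthogonal MDS code over $\gf(q^2)$ of length $2m$ and dimension $k$. In particular,
there is a Hermitian self-dual $[2m,m,m+1]_{q^2}$ code.
\end{theorem}

\begin{proof}
Choose $\Omega\subseteq\gf(q)^*$ with $|\Omega|=m$. For each $\rho\in\Omega$, apply
Lemma \ref{lem:twopoints} with $\mu=0$ and $\nu=\theta_\rho$. This yields an admissible set
$Z$ of $2m$ points and a multiplier $\lambda_x\in\gf(q)^*$ for each $x\in Z$.
By (\ref{eq:pair}) and (\ref{eq:lagrange}), all $f,g\in\cP_k$ satisfy
\[ \sum_{x\in Z}\lambda_xf(x)\overline{g(x)}
=\sum_{\rho\in\Omega}\theta_\rho\,(P+Q)(\rho)=0, \]
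because $\deg(P+Q)\le m-2$. The code $\C_k(Z)$ is MDS by Lemma \ref{lem:mds}.
\end{proof}

The second result uses all the circles together with $0$ and $\infty$. Its case $k=q$ is due
to Hontarenko and \.{Z}yczkowski \cite{HZ26}.

\begin{theorem}\label{thm:2q}
Let $1\le k\le q$ if $q$ is odd, and $1\le k\le q-1$ if $q$ is even. Then there is a
Hermitian self-orthogonal MDS code over $\gf(q^2)$ of length $2q$ and dimension $k$.
\end{theorem}

\begin{proof}
Put $r=q-k$. We first find a monic $h\in\gf(q)[T]$ of degree $r$ and $c\in\gf(q^2)$ with
\begin{equation}\label{eq:hc}
h(\rho)^2\ne\N(c)\rho\qquad\text{for all }\rho\in\gf(q),
\end{equation}
where $c=0$ if $r=0$, and $c\ne0$ if $q$ is even. There are three cases.

If $q$ is odd and $r\ne1$, take $c=0$. Let $h=1$ for $r=0$, and let $h$ be irreducible for
$r\ge2$.

If $q$ is odd and $r=1$, let $T^2+sT+1$ be the minimal polynomial over $\gf(q)$ of an
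element of $U_1\setminus\{\pm1\}$. Take $h=T+1$ and $c$ with $\N(c)=2-s$. Then
$h(\rho)^2-\N(c)\rho=\rho^2+s\rho+1\ne0$.

If $q$ is even, then $r\ge1$, and the map $\rho\mapsto\rho^{2r}+\rho$ on $\gf(q)$ sends
both $0$ and $1$ to $0$. It therefore misses some value, which we write as $b^2$ with
$b\in\gf(q)$. Take $h=T^r+b$ and $c=1$.

By (\ref{eq:hc}), we have $h(0)\ne0$, and Lemma \ref{lem:twopoints} applies to each
$\rho\in\gf(q)^*$ with $\mu=h(\rho)$ and $\nu=c\rho$. This gives $2q-2$ points with their
multipliers. Add the point $0$ with multiplier $h(0)$ and the point $\infty$ with
multiplier $1$. The resulting set $Z$ is admissible and has $2q$ points.
For $f,g\in\cP_k$, Lemma \ref{lem:products} gives
\[ \sum_{x\in Z}\lambda_xf(x)\overline{g(x)}
=\Big(\sum_{\rho\in\gf(q)}h(\rho)S(\rho)+S_{k-1}\Big)
+\sum_{\rho\in\gf(q)}\rho\,(cP+\bar cQ)(\rho). \]
The polynomial $hS$ has degree at most $q-1$, and its coefficient of $T^{q-1}$ is
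$S_{k-1}$. So the bracket vanishes by (\ref{eq:fullsum}). The last sum vanishes if $c=0$.
If $c\ne0$, then $k\le q-1$ and $\deg T(cP+\bar cQ)\le q-2$, so it vanishes by
(\ref{eq:fullsum}) as well. Lemma \ref{lem:mds} shows that $\C_k(Z)$ is MDS.
\end{proof}

\section{Self-dual symplectic codes of odd length at most $2q+1$}\label{sec:odd}

The polynomial $A\bar A-TB\bar B$ of the previous section is the reduced norm of a
quaternion algebra over $\gf(q)(T)$. That algebra is ramified at $0$ and $\infty$, where
the circles shrink to points, and each of these two places carries only one coordinate.
To gain a coordinate, we move the ramification from $0$ to a place of degree two, so that
every $\rho\in\gf(q)$ carries a full projective line. These remarks only motivate the
definitions below; the proofs use nothing beyond Section \ref{sec:quat}.

We define a quaternion algebra over $\gf(q)(T)$, elements $i,j,w,e$ in it, a polynomial
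$\pi$, a constant $\gamma$ and a binary quadratic form $\Phi$ as follows.

\medskip\noindent\emph{Odd $q$.}
Let $\varepsilon\in\gf(q)$ be a nonsquare, and put $\Phi(x,y)=x^2-\varepsilon y^2$.
This is the norm form of $\gf(q^2)$, so there are $\alpha,\beta\in\gf(q)$ with
$\beta^2-\varepsilon\alpha^2=-1$. Put $\pi=\varepsilon T^2-1$ and $\gamma=2$. The algebra
is generated by $i$ and $w$ with
\[ i^2=T+\alpha,\qquad w^2=\pi,\qquad wi=-iw. \]
Put $j=i^{-1}(w+\beta)$ and $e=w$. Then $wj=-jw$ and $j^*=-j$, and
\begin{equation}\label{eq:relodd}
ij=\beta+w,\qquad ji=\beta-w,\qquad
j^2=\frac{\beta^2-\pi}{T+\alpha}=\varepsilon(\alpha-T).
\end{equation}

\medskip\noindent\emph{Even $q$.}
Choose $\varepsilon\in\gf(q)$ such that $\pi=T^2+T+\varepsilon$ is irreducible. Put
$\Phi(x,y)=x^2+xy+\varepsilon y^2$ and $\gamma=1$. The algebra is generated by $j$ and $w$
with
\[ j^2=j+\varepsilon T,\qquad w^2=\pi,\qquad wj=(j+1)w. \]
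Put $i=w+T$ and $e=ji$. Then $i^*=i$, and
\begin{equation}\label{eq:releven}
i^2=T+\varepsilon,\qquad ij=ji+i+T.
\end{equation}

\medskip
In both cases $\pi$ has no root in $\gf(q)$, and $\Phi$ has no nontrivial zero over
$\gf(q)$. The elements $1,i,j,e$ form a basis of the algebra. Let
\[ \Lambda=\{f=f_0+f_1i+f_2j+f_3e:\ f_0,f_1,f_2,f_3\in\gf(q)[T]\}. \]
The relations above reduce every word in $i$ and $j$ to an element of $\Lambda$. Thus
$\Lambda$ is the $\gf(q)[T]$-algebra generated by $i$ and $j$. It contains $w$ and is closed
under $*$. For $f\in\Lambda$ define
\[ \delta(f)=\max\{2\deg f_0,\ 2\deg f_1+1,\ 2\deg f_2+1,\ 2\deg f_3+2\}. \]

The first lemma replaces the parity argument in Lemma \ref{lem:mds}.

\begin{lemma}\label{lem:degree}
For every nonzero $f\in\Lambda$, the reduced norm $\Nrd(f)$ is a nonzero polynomial of
degree $\delta(f)$. Consequently, $\delta(g^*f)=\delta(f)+\delta(g)$ for all
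$f,g\in\Lambda$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:norm}
\Nrd(f)=\Phi(f_0,Tf_3)-T\,\Phi(f_1,f_2)+E,
\end{equation}
where
\[ E=\begin{cases}
f_3^2-\alpha f_1^2-2\beta f_1f_2-\varepsilon\alpha f_2^2,&\text{if $q$ is odd},\\
\varepsilon f_1^2+f_0f_2+(T+\varepsilon)f_1f_3+\varepsilon^2Tf_3^2,&\text{if $q$ is even}.
\end{cases} \]
For odd $q$ we have $\Nrd(f)=f_0^2-(f_1i+f_2j+f_3w)^2$. By (\ref{eq:relodd}) this equals
\[ f_0^2-(T+\alpha)f_1^2-2\beta f_1f_2-\varepsilon(\alpha-T)f_2^2-\pi f_3^2, \]
which is (\ref{eq:norm}). For even $q$ we have $f=x+yw$ with
\begin{equation}\label{eq:xy}
x=(f_0+Tf_1)+(f_2+Tf_3)j,\qquad y=f_1+f_3j.
\end{equation}
Since $\Nrd(x_0+x_1j)=x_0^2+x_0x_1+\varepsilon Tx_1^2$, formula (\ref{eq:trdnrd}) gives
\begin{align*}
\Nrd(f)={}&f_0^2+(T+\varepsilon)f_1^2+\varepsilon Tf_2^2
+(\varepsilon T^2+\varepsilon^2T)f_3^2\\
&+f_0f_2+Tf_0f_3+Tf_1f_2+(T+\varepsilon)f_1f_3,
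\end{align*}
which is again (\ref{eq:norm}).

Put $\delta=\delta(f)$. As $\Phi$ has no nontrivial zero, a comparison of leading
coefficients gives $\deg\Phi(A,B)=2\max\{\deg A,\deg B\}$ for all $A,B\in\gf(q)[T]$.
So the first term of (\ref{eq:norm}) is zero or has even degree, the second is zero or has
odd degree, and their sum has degree exactly $\delta$. On the other hand,
\[ \deg f_0\le\frac{\delta}{2},\qquad \deg f_1,\ \deg f_2\le\frac{\delta-1}{2},\qquad
\deg f_3\le\frac{\delta-2}{2}, \]
so every term of $E$ has degree less than $\delta$. This proves the first assertion. The
second follows from $\Nrd(g^*f)=\Nrd(g)\Nrd(f)$.
\end{proof}

The second lemma attaches a copy of $\Mat$ to every $\rho\in\gf(q)$, including $\rho=0$.

\begin{lemma}\label{lem:reduction}
For every $\rho\in\gf(q)$ there is a surjective homomorphism of $\gf(q)$-algebras
$\varphi_\rho:\Lambda\to\Mat$ with kernel $(T-\rho)\Lambda$ such that the following hold.
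\begin{enumerate}
\item[(I)] For all $f\in\Lambda$, we have $\varphi_\rho(f^*)=\varphi_\rho(f)^*$ and
$\det\varphi_\rho(f)=\Nrd(f)(\rho)$.
\item[(II)] The matrix $W_\rho=\varphi_\rho(w)/(\gamma\pi(\rho))$ is invertible, is not
scalar, and has trace zero.
\item[(III)] For all $f\in\Lambda$, we have $f_3(\rho)=\tr(\varphi_\rho(f)W_\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\Lambda_\rho=\Lambda/(T-\rho)\Lambda$ has dimension $4$ over $\gf(q)$, and in
it $w^2=\pi(\rho)\ne0$. We choose $a\in\Lambda_\rho$ such that $a$ and $w$ satisfy
(\ref{eq:quat}). For even $q$ take $a=j$, so that $t=1$. For odd $q$ and $x,y\in\gf(q)$,
we have in $\Lambda_\rho$
\[ (xi+yj)^2=(\rho+\alpha)x^2+2\beta xy+\varepsilon(\alpha-\rho)y^2. \]
This quadratic form is nonzero, because
$\beta^2-\varepsilon(\alpha^2-\rho^2)=\pi(\rho)\ne0$. Take $a=xi+yj$ with $a^2\ne0$, so
that $t=0$ and $wa=-aw$.

We obtain a unital homomorphism from a quaternion algebra over $\gf(q)$ to $\Lambda_\rho$.
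It is injective by simplicity, and hence bijective. Therefore $\Lambda_\rho\cong\Mat$, and
this defines $\varphi_\rho$. The anti-automorphism induced by $*$ on $\Lambda_\rho$ sends
$a$ to $t-a$ and $w$ to $-w$, so it corresponds to the adjugate. This gives (I), and also
$\tr\,\varphi_\rho(f)=\Trd(f)(\rho)$. Part (II) holds because $w^2=\pi(\rho)\ne0$,
$w^*=-w$, and $1,w$ are linearly independent in $\Lambda_\rho$.

For (III) it is now enough to show that $\Trd(fw)=\gamma\pi f_3$. For odd $q$, the elements
$w$, $iw$ and $jw$ are negated by $*$, so $\Trd(fw)=\Trd(\pi f_3)=2\pi f_3$. For even $q$,
(\ref{eq:xy}) gives $fw=\pi y+xw$, so $\Trd(fw)=\pi\,\Trd(y)=\pi f_3$.
\end{proof}

For $k\ge0$ let $\Lambda_k=\{f\in\Lambda:\delta(f)\le k\}$. Then $\Lambda_0=\gf(q)$. For
$k\ge1$ the quotient $\Lambda_k/\Lambda_{k-1}$ has the ordered basis
\[ (b_k,b_k')=\begin{cases}
(T^si,\ T^sj),&\text{if }k=2s+1,\\
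(T^{s-1}e,\ T^s),&\text{if }k=2s.
\end{cases} \]
In particular, $\dim_{\gf(q)}\Lambda_k=2k+1$. For $f\in\Lambda_k$ let $f(\infty)\in V$ be
the coordinate vector of $f+\Lambda_{k-1}$ in this basis. The third lemma supplies the
alternating form.

\begin{lemma}\label{lem:form}
Let $k\ge1$. For $f,g\in\Lambda_k$ let $H(f,g)\in\gf(q)[T]$ be the coefficient of $e$ in
$g^*f$. Then $\deg H(f,g)\le k-1$, and the coefficient of $T^{k-1}$ in $H(f,g)$ is
$[f(\infty),g(\infty)]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:degree},
\[ 2\deg H(f,g)+2\le\delta(g^*f)=\delta(f)+\delta(g). \]
So $\deg H(f,g)\le k-1$, and $\deg H(f,g)\le k-2$ if $f$ or $g$ lies in $\Lambda_{k-1}$.
The coefficient of $T^{k-1}$ therefore defines a bilinear form on
$\Lambda_k/\Lambda_{k-1}$. This form is alternating, since $f^*f\in\gf(q)[T]$ gives
$H(f,f)=0$. It remains to check that $H(b_k,b_k')=T^{k-1}$. For even $k$ this is clear.
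For odd $k$ it follows from $j^*i=e-\beta$ when $q$ is odd, and from $j^*i=e+i$ when $q$ is
even.
\end{proof}

The main construction of the paper combines the three lemmas.

\begin{theorem}\label{thm:odd}
Let $q$ be a prime power and $1\le k\le q$. Then there is a self-dual symplectic code in
$V^{2k+1}$ with minimum weight at least $k+1$.
\end{theorem}

\begin{proof}
Choose $\Omega\subseteq\gf(q)$ with $|\Omega|=k$. For each $\rho\in\Omega$, apply
Lemma \ref{lem:twocolumns} to the matrix $W_\rho$ of Lemma \ref{lem:reduction}. We get a
basis $u_\rho,v_\rho$ of $V$ and $\lambda_\rho,\lambda_\rho'\in\gf(q)^*$. For
$f\in\Lambda_k$ define
\[ \mathbf{c}(f)=\Big(\big(\varphi_\rho(f)u_\rho,\ \varphi_\rho(f)v_\rho\big)_{\rho\in\Omega},
\ f(\infty)\Big)\in V^{2k+1}, \]
and let $\C=\{\mathbf{c}(f):f\in\Lambda_k\}$.

We first bound the number of zero coordinates. Let $f\ne0$. By Lemma \ref{lem:degree},
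$R=\Nrd(f)$ is a nonzero polynomial of degree at most $k$, and of degree at most $k-1$ if
$f(\infty)=0$. If one of the two coordinates at $\rho$ is zero, then $\varphi_\rho(f)$ is
singular and $R(\rho)=0$. If both are zero, then $\varphi_\rho(f)=0$. In that case
$f\in(T-\rho)\Lambda$, and $(T-\rho)^2$ divides $R$. So $\mathbf{c}(f)$ has at most $k$
zero coordinates, and its weight is at least $k+1$. In particular, $f\mapsto\mathbf{c}(f)$
is injective and $\dim\C=2k+1$.

Now let $f,g\in\Lambda_k$. By Lemmas \ref{lem:reduction} and \ref{lem:twocolumns},
\begin{align*}
H(f,g)(\rho)&=\tr\big(\varphi_\rho(g)^*\varphi_\rho(f)W_\rho\big)\\
&=\lambda_\rho[\varphi_\rho(f)u_\rho,\varphi_\rho(g)u_\rho]
+\lambda_\rho'[\varphi_\rho(f)v_\rho,\varphi_\rho(g)v_\rho]
\end{align*}
for every $\rho\in\Omega$. By Lemma \ref{lem:form} and (\ref{eq:lagrange}),
\[ \sum_{\rho\in\Omega}\theta_\rho H(f,g)(\rho)-[f(\infty),g(\infty)]=0. \]
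Hence $\C$ is self-orthogonal for the nonzero multipliers $\theta_\rho\lambda_\rho$,
$\theta_\rho\lambda_\rho'$ and $-1$. Its dimension equals its length, so it is self-dual
once the multipliers are absorbed.
\end{proof}

The first example below is small enough to check by hand and recovers a known state. The
second one gives an $\AME(15,7)$ state.

\begin{example}
Let $q=k=2$, so that $\varepsilon=1$. We may take
\[ \varphi_0(j)=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad
\varphi_1(j)=\begin{bmatrix}0&1\\1&1\end{bmatrix},\qquad
\varphi_0(w)=\varphi_1(w)=\begin{bmatrix}0&1\\1&0\end{bmatrix}, \]
with $u_\rho,v_\rho$ the standard basis. Write $\mathsf{I},\mathsf{X},\mathsf{Z},\mathsf{Y}$
for $(0,0),(1,0),(0,1),(1,1)$. The basis $1,i,j,T,e$ of $\Lambda_2$ gives the codewords
\[ \mathsf{XZXZI},\quad\mathsf{ZXYYI},\quad\mathsf{XIZYI},\quad
\mathsf{IIXZZ},\quad\mathsf{IXXXX}, \]
which generate the stabilizer of an $\AME(5,2)$ state.
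\end{example}

\begin{example}
Let $q=k=7$, $\varepsilon=-1$, $\alpha=2$ and $\beta=3$, so that $\pi=-T^2-1$. We may take
\[ \varphi_\rho(w)=\begin{bmatrix}0&\pi(\rho)\\1&0\end{bmatrix},\quad
\varphi_\rho(i)=\begin{bmatrix}x&-\pi(\rho)y\\y&-x\end{bmatrix},\quad
\varphi_\rho(j)=\begin{bmatrix}x'&-\pi(\rho)y'\\y'&-x'\end{bmatrix} \]
with the following entries.
\[ \begin{array}{c|ccccccc}
\rho&0&1&2&3&4&5&6\\ \hline
(x,y)&(3,0)&(1,1)&(2,0)&(3,1)&(1,2)&(3,1)&(1,0)\\
(x',y')&(1,2)&(4,3)&(5,3)&(1,0)&(5,2)&(2,5)&(3,6)
\end{array} \]
Let $f=f_0+f_1i+f_2j+f_3w$, where $f_0,f_1,f_2$ have degree at most $3$ and $f_3$ has
degree at most $2$. The codeword of $f$ consists of the $14$ columns of the matrices
$\varphi_\rho(f)$, followed by the pair of coefficients of $T^3$ in $f_1$ and $f_2$. The
code has dimension $15$ and minimum weight at least $8$. It is self-dual for the
multipliers $-1$ on first columns, $\pi(\rho)^{-1}$ on second columns, and $2$ on the last
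coordinate.
\end{example}

\section{On the existence of AME states and quantum MDS codes}\label{sec:ame}

We now translate the codes of Sections \ref{sec:even} and \ref{sec:odd} into quantum
states and quantum codes.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power and $2\le n\le 2q+1$. If $q$ is even, assume that $n\ne2q$.
Then there is a stabilizer state $\AME(n,q)$.
\end{theorem}

\begin{proof}
If $n=2k+1$, then $1\le k\le q$, and Theorems \ref{thm:odd} and \ref{thm:stab}(I) give a
$k$-uniform stabilizer state. If $n=2k$, a Hermitian self-dual $[2k,k,k+1]_{q^2}$ code
exists by Theorem \ref{thm:short} when $k\le q-1$, and by Theorem \ref{thm:2q} when $k=q$
is odd. Theorem \ref{thm:stab}(II) then gives a pure code $[[2k,0,k+1]]_q$.
\end{proof}

\begin{theorem}\label{thm:qmds}
Let $q$ be a prime power and $2\le 2k\le n\le 2q$. If $q$ is even, assume that $(n,k)$ is
neither $(2q,q)$ nor $(2q-1,q-1)$. Then there is a stabilizer quantum MDS code
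$[[n,n-2k,k+1]]_q$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:stab}(II), we need a Hermitian self-orthogonal MDS code of length $n$
and dimension $k$. For even $n$ it is given by Theorem \ref{thm:short} or
Theorem \ref{thm:2q}. For odd $n$ the pair $(n+1,k+1)$ satisfies the hypotheses, so there is
such a code of length $n+1$ and dimension $k+1$. Take the codewords that vanish at the last
coordinate and delete this coordinate. The shortened code is still MDS and Hermitian
self-orthogonal, and it has dimension $k$.
\end{proof}

As statements about all prime powers, these theorems need their exceptions. For $q=2$ there
is no $\AME(4,2)$ state \cite{HS00}, and equivalently no code $[[3,1,2]]_2$ \cite{HG20}.
For $q=4$ there are no stabilizer codes $[[8,0,5]]_4$ and $[[7,1,4]]_4$ \cite{BMS}.
Likewise, $2q+1$ cannot be replaced by $2q+2$ in Theorem \ref{thm:main}, since there is no
$\AME(8,3)$ state \cite{HESG}. This also shows that the states of $2q+1$ parties do not in
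general come from measuring one party of a larger AME state.

The tensor product of an $\AME(n,D_1)$ state and an $\AME(n,D_2)$ state is an
$\AME(n,D_1D_2)$ state. Theorem \ref{thm:main} therefore extends to other local dimensions.

\begin{corollary}\label{cor:composite}
Let $D=q_1\cdots q_r$ be a product of prime powers, and let $2\le n\le 2\min_s q_s+1$.
If $n\ne2q_s$ for every even $q_s$, then an $\AME(n,D)$ state exists.
\end{corollary}

Theorem \ref{thm:main} applies to the least odd prime $q\ge(n-1)/2$. By the prime number
theorem, for every $n$ there is thus an AME state of $n$ parties with local dimension
$(1/2+o(1))n$. Reed-Solomon codes require $(1+o(1))n$.

\section{Summary and concluding remarks}

This paper has established the following results.
\begin{itemize}
\item Hermitian self-dual MDS codes over $\gf(q^2)$ exist for every even length up to
$2q-2$, in every characteristic (Theorem \ref{thm:short}).
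\item Self-dual symplectic codes of length $2k+1$ and minimum weight at least $k+1$ exist
for all $1\le k\le q$ (Theorem \ref{thm:odd}). As far as we know, the case $k=q$ gives the
first infinite family of $\AME(n,q)$ states with $n>2q$.
\item An $\AME(n,q)$ state exists for every prime power $q$ and every $n$ with
$2\le n\le2q+1$, except possibly when $n=2q$ and $q$ is even (Theorem \ref{thm:main}).
\item Quantum MDS codes exist for all parameters with length at most $2q$, except possibly
$[[2q,0,q+1]]_q$ and $[[2q-1,1,q]]_q$ for even $q$ (Theorem \ref{thm:qmds}).
\end{itemize}

The case $n=2q$ with $q\ge4$ even is not decided here. Our construction would need
Lemma \ref{lem:twopoints} with $\nu=0$, and the lemma is false there in characteristic two.
It is natural to ask whether a stabilizer state $\AME(2^{m+1},2^m)$ exists for any $m\ge3$,
and whether $\AME(2q+2,q)$ states exist for infinitely many $q$.

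\end{document}
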